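\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}

\title{A Short Proof of the Constant-Gap Theorem for Symmetric $K$-user Interference Channels with Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashraphijuo, Aggarwal and Wang showed that the symmetric $K$-user Gaussian interference channel with rate-limited feedback supports a rate within a constant gap of the smaller of two quantities: the upper bound for unlimited feedback, and the upper bound for no feedback plus the feedback rate. Their proof uses three layered lattice schemes and quotes a fourth result for moderate interference. We give a short proof with one scalar scheme for all regimes. Each receiver feeds back a residue of its output, the transmitters use it to compute the sum of all data symbols modulo an integer, and they broadcast this sum in the next slot. The analysis reduces to one minimum-distance inequality. The resulting gap, $K/2+4\log K+11$ bits, is smaller than the original one for every $K$. As in the original theorem, an outage set of gains is excluded at moderate interference; here it is explicit, and its measure is bounded directly. We also give a short proof of the corresponding theorem for the linear deterministic model.
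\end{abstract}

\section{Introduction}

The capacity of the two-user Gaussian interference channel (IC) is known to within one bit \cite{Etkin}, by means of the message splitting of Han and Kobayashi \cite{HK}. For $K$ users with a common direct gain and a common cross gain, Jafar and Vishwanath \cite{Jafar} found the generalized degrees of freedom ($\mathsf{GDoF}$). Ordentlich, Erez and Nazer \cite{Ordentlich} then approximated the symmetric capacity for all gains outside an outage set.

Feedback can raise these rates by an unbounded amount. Unlimited feedback was treated for two users by Suh and Tse \cite{Suh}, and for $K$ users by Mohajer, Tandon and Poor \cite{Mohajer}. Vahid, Suh and Avestimehr \cite{Vahid} studied two users with feedback links of finite capacity. The general case is due to Ashraphijuo, Aggarwal and Wang \cite{AAW}. Their main result, Theorem~5 of \cite{AAW}, says that up to a constant each bit of feedback buys one bit of rate until the bound for unlimited feedback is reached. Its proof builds three schemes, with four, six and three nested-lattice layers, and estimates 27 rate constraints. For moderate interference it quotes \cite{Ordentlich} and inherits the outage set of that paper.

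In this paper we prove the theorem with a single scheme. Each user sends an integer symbol and a weak Gaussian signal. A receiver that knows its own symbol and the \emph{total} of all $K$ symbols also knows its interference, and a receiver that knows its interference and the total also knows its own symbol. The total therefore serves in both weak and strong interference, and it is the same for all receivers. With limited feedback the transmitters can learn the total modulo an integer $M$, at a cost of about $\log M$ bits. This residue thins out the constellation that a receiver must resolve, so that the data alphabet can be about $M$ times larger. No lattice coding or compute-and-forward theorem is needed. The only coding theorem we use is ordinary random coding with interference treated as noise.

The ingredients have the following origins. Forwarding interference learned through feedback is the idea of \cite{Suh,Mohajer,AAW}. Backward decoding with a shared cooperative signal appears in \cite{Suh,Vahid}, and our residue is a scalar form of the quantize-and-bin feedback of \cite{Vahid}. The private signal is scaled as in \cite{Etkin}, and scalar constellations were used for this channel in \cite{Jafar}. We bound the equivocation by the dithering argument of Ozarow and Wyner \cite{Ozarow}, which Dytso, Tuninetti and Devroye \cite{Dytso} applied to discrete-plus-Gaussian inputs on the two-user IC without feedback. Excluding gains that are close to rationals follows \cite{Niesen,Ordentlich}. For the deterministic model we use the network decomposition of Suh, Goela and Gastpar \cite{Goela}, which was applied to two-user channels with feedback in \cite{Cho}. Our contribution is to combine these ideas so that one constellation and one inequality cover every regime.

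Section~II treats the deterministic model, where the idea is easiest to see. Section~III, which does not depend on it, gives the Gaussian scheme and the constant gap. Section~IV concludes. The appendices contain the deterministic proof and two elementary lemmas. Throughout, $K\ge2$ and logarithms are to base~2.

\section{Deterministic Model}

\subsection{System Model and Problem Formulation}

In the linear deterministic model \cite{Avestimehr}, the inputs are vectors in $\mathbb F_s^r$, where $s\ge K$ is prime and $r=\max\{m,n\}$. Receiver $i$ observes
\[
Y_i=D^{r-n}X_i+D^{r-m}\sum_{j\ne i}X_j,
\]
where $D$ shifts a vector down by one level. Each receiver has a causal link to its own transmitter that carries $p$ symbols per channel use on average. Rates in this section are measured in symbols of $\mathbb F_s$.

\subsection{Results for Linear Deterministic IC Model}

\begin{theorem}[{\cite[Theorem~1]{AAW}}]\label{thm:det}
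The following symmetric rate is achievable:
\begin{equation}\label{eq:det}
R_{sym}=\begin{cases}
\min\{n-m+p,\ n-m/2\},&0\le m\le n/2,\\
\min\{m+p,\ n-m/2\},&n/2\le m\le 2n/3,\\
n-m/2,&2n/3\le m<n,\\
n/K,&m=n,\\
m/2,&n<m\le 2n,\\
\min\{n+p,\ m/2\},&2n\le m.
\end{cases}
\end{equation}
\end{theorem}

Appendix~\ref{app:det} reduces all use of feedback to two examples. In both, $U_i$ is a data symbol, $V_i=\sum_{j\ne i}U_j$, and $S=U_i+V_i$ is the total.

\subsubsection{Weak Interference, $(n,m)=(2,1)$}
Transmitter $i$ sends $(U_i,P_i)$, where $P_i$ is a private symbol. Its receiver sees $(U_i,P_i+V_i)$ and feeds back the second entry, from which the transmitter computes $S$. In a second slot it sends $(S,P_i')$, and the receiver sees $(S,P_i'+(K-1)S)$. The receiver now knows $S$ and $U_i$, hence $V_i$, $P_i$ and $P_i'$.

\subsubsection{Strong Interference, $(n,m)=(0,1)$}
Transmitter $i$ sends $U_i$, and its receiver sees $V_i$ and feeds it back. In a second slot every transmitter sends $S$, and the receiver sees $(K-1)S$. Since $K-1\ne0$ in $\mathbb F_s$, it obtains $U_i=S-V_i$.

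In each example, one feedback symbol delivers one symbol in addition to the private ones.

\section{Gaussian Interference Channel}

\subsection{System Model and Problem Formulation}

Let $a=\sqrt{\SNR}\ge1$ and $b=\sqrt{\INR}\ge1$. At time $t$, receiver $i$ observes
\begin{equation}\label{eq:channel}
Y_i[t]=aX_i[t]+b\sum_{j\ne i}X_j[t]+Z_i[t],
\end{equation}
where the noises are i.i.d.\ $\mathcal{CN}(0,1)$ and each input has average power at most~1. A noiseless link of $C_{FB}$ bits per channel use runs from each receiver to its own transmitter. The input $X_i[t]$ may depend on message $i$ and on feedback about the outputs of receiver $i$ before time $t$. A symmetric rate is achievable if all users can communicate at that rate with vanishing error probability. We write $\alpha=\log\INR/\log\SNR$ and
\[
A=\max\{a,b\},\qquad B=\min\{a,b\},\qquad F=A/b=\max\{1,a/b\}.
\]

Fix $c\ge0$ and put $\eta=2^{-c/2}$. The \emph{outage set} $\mathcal O_c$ consists of the pairs $(a,b)$ for which
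\begin{equation}\label{eq:outage}
|au-bv|<\tfrac14\eta F\sqrt b\quad\text{for some positive integers }u,v\le\tfrac18\eta\sqrt b.
\end{equation}
By Lemma~\ref{lem:outage} in Appendix~\ref{app:lemmas}, there is no outage when $\alpha\le2/3$ or $\alpha\ge2$. In the remaining range, the outage set occupies at most a fraction $2^{-c}/3$ of each dyadic interval of the ratio $b/a$. The reader may take $c=0$ throughout.

\subsection{Results of Gaussian IC Model}

\subsubsection{Overview}
Each user sends a data symbol $U_i$ from an alphabet of about $q$ integers. Just below it in amplitude, the user sends the total $S$ of the previous slot's symbols modulo $M$. When $M\ge2$, a receiver sees three separate layers. The top layer is the stronger of $U_i$ and the interference $V_i=\sum_{j\ne i}U_j$. The middle layer is $S$. The bottom layer is the weaker of $U_i$ and $V_i$, whose low-order part is hidden by the private signal and the noise, of amplitude about $F$. The residue sent in the next slot supplies that hidden part.

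\subsubsection{Proposed Achievability Scheme}
Define
\begin{equation}\label{eq:param}
\begin{aligned}
\rho&=\max\Big\{\frac{B}{4F},\frac1K\Big\},&\qquad
M_0&=\max\big\{1,\lfloor 2^{C_{FB}/2}/4\rfloor\big\},\\
q&=\min\Big\{\frac{\eta\sqrt b}{8K},\ M_0\rho\Big\},&
M&=\lceil q/\rho\rceil .
\end{aligned}
\end{equation}
Roughly, $\rho$ is the alphabet size that can be resolved without feedback, and $M_0$ is the largest modulus that the feedback link supports. Note that $M\le M_0$ and $b\ge64K^2q^2$.

\begin{theorem}\label{thm:rate}
If $(a,b)\notin\mathcal O_c$, the symmetric rate $\log\dfrac{q^2F^2}{10K}$ is achievable.
\end{theorem}

\begin{proof}
After scaling by $\sqrt2$, the real and imaginary parts of \eqref{eq:channel} are two real channels of the same form, with unit noise variance and unit power. We work on one of them, use at most $2^{C_{FB}/2}$ feedback values per slot, and achieve half the stated rate. Time indices are omitted when they all equal $t$.

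{\bf Private signal:} Let the $P_i[t]$ be i.i.d.\ $\mathcal N(0,1/(Kb^2))$, and put
\[
N_i=b\sum_{j\ne i}P_j+Z_i,\qquad \Xi_i=aP_i+N_i .
\]
Then $\operatorname{Var}N_i\le2$, $\operatorname{Var}\Xi_i\le F^2/2+2\le5F^2/2$, and
\begin{equation}\label{eq:private}
I(P_i;\Xi_i)\ge\frac12\log\Big(1+\frac{a^2}{2Kb^2}\Big)\ge\frac12\log\frac{F^2}{2K}.
\end{equation}
If $q\le1$, sending $P_i$ alone is enough. Assume from now on that $q>1$.

{\bf Transmission:} Consider a frame of $T$ slots. Let the $U_i[t]$ be i.i.d.\ uniform on the integers in $[0,q)$, independent of the private signals. Put $V_i=\sum_{j\ne i}U_j$ and $S=(U_i+V_i)\bmod M$, with residues taken in $[-M/2,M/2)$. The value of $S$ does not depend on $i$. Transmitter $i$ forms an estimate $\hat S_i$ of $S$ in the same range, starting from $\hat S_i[0]=S[0]=0$, and sets
\begin{equation}\label{eq:input}
X_i[t]=\frac{U_i[t]}{q}+\frac{\hat S_i[t-1]}{2KMq}+P_i[t].
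\end{equation}
It actually transmits $X_i-\frac12$, and the receivers undo this known shift. We have $|X_i-\frac12|\le\frac58+|P_i|$, and the right side has mean square below~1 because $b\ge256$.

{\bf Feedback:} If $M=1$, then $\hat S_i=S=0$ and nothing is fed back. Otherwise receiver $i$ rounds $4qY_i/b$ to the nearest integer and returns it modulo $4M$. This is allowed, since $4M\le4M_0\le2^{C_{FB}/2}$. After removing its own signal, the transmitter knows
\[
\frac qb\,(Y_i-aX_i)=V_i+\sum_{j\ne i}\frac{\hat S_j[t-1]}{2KM}+\frac qbN_i
\]
modulo $M$, up to an error of at most $\frac18$. It rounds this number to the nearest integer, adds $U_i$, and calls the residue $\hat S_i[t]$. The sum over $j$ is less than $\frac14$ in absolute value, whatever the earlier estimates were. Hence $\hat S_i[t]=S[t]$ whenever $|qN_i/b|\le\frac18$.

Let $E[t]=(\hat S_j[t]-S[t])_{j=1}^K$ be the vector of errors. Chebyshev's inequality and the union bound give
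\[
\Pr(E[t]\ne0)\le\frac{128Kq^2}{b^2}\le\frac1{32K^3q^2}\le\frac1{256}.
\]
Since $M\le\lceil Kq\rceil\le2Kq$, the vector takes at most $(4Kq)^K$ values. Fano's inequality, with $h_2$ the binary entropy, gives
\begin{equation}\label{eq:fano}
H(E[t])\le h_2\Big(\frac1{256}\Big)+\frac{\log(4Kq)}{32(Kq)^2}<0.04+\frac1{32}<0.1 .
\end{equation}

{\bf Decoding:} Fix a receiver $i$, and put $\Omega[t]=(U_i[t],V_i[t],S[t-1])$ and
\begin{equation}\label{eq:theta}
\Lambda[t]=\frac{aU_i[t]+bV_i[t]}{q}+\theta S[t-1],\qquad
\theta=\frac{a+(K-1)b}{2KMq}.
\end{equation}
By \eqref{eq:input}, $Y_i[t]$ is $\Lambda[t]+\Xi_i[t]$ plus a fixed linear function of $E[t-1]$. Thus $\Lambda+\Xi_i$ is determined by $J[t]=(Y_i[t],E[t-1],S[t])$.

Lemma~\ref{lem:distance} in Appendix~\ref{app:lemmas} shows that, once $S[t]$ is fixed, distinct values of $\Omega[t]$ give values of $\Lambda[t]$ at least $4F$ apart. Let $\Theta$ be uniform on $[-2F,2F)$ and independent of everything else. Given $J$, the density of $\Lambda+\Theta$ is a mixture of uniform densities on disjoint intervals of length $4F$. Therefore
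\[
H(\Omega|J)+\log(4F)=h(\Lambda+\Theta|J)=h(\Theta-\Xi_i|J)
\le\frac12\log\Big(2\pi e\Big(\frac{(4F)^2}{12}+\frac{5F^2}{2}\Big)\Big),
\]
that is,
\begin{equation}\label{eq:ow}
H(\Omega[t]\,|\,J[t])\le\frac12\log\Big(2\pi e\cdot\frac{23}{96}\Big)<1.02 .
\end{equation}

Let $G=(\Omega[t],E[t-1])_{t=1}^T$, and let $Y_i^T$ be the outputs of the frame. Apply the chain rule in the following order: the errors, then $S[T]$, then $\Omega[T],\Omega[T-1],\dots,\Omega[1]$. Since $\Omega[t+1]$ contains $S[t]$, the variable $J[t]$ is known when $\Omega[t]$ is reached. By \eqref{eq:fano} and \eqref{eq:ow},
\[
H(G\,|\,Y_i^T)\le\log M+1.12\,T.
\]

{\bf Rate:} Let $W_i=(U_i[t],P_i[t])_{t=1}^T$. The pair $(Y_i^T,G)$ determines every $U_i[t]$ and every $\Xi_i[t]$. Using \eqref{eq:private}, we obtain
\[
I(W_i;Y_i^T)\ge I(W_i;Y_i^T,G)-H(G\,|\,Y_i^T)
\ge T\Big(\log q+\frac12\log\frac{F^2}{2K}-1.12\Big)-\log M.
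\]
Since $1.12<\frac12\log5$, this exceeds $\frac T2\log\frac{q^2F^2}{10K}$ for large $T$.

All feedback is internal to a frame. Successive frames therefore form a memoryless IC without feedback, with inputs $W_j$ and outputs $Y_j^T$. On such a channel, independent random codebooks, with interference treated as noise, achieve the rates $I(W_i;Y_i^T)$ simultaneously \cite[Ch.~6]{ElGamal}. The power constraint is met by imposing the input cost $(\frac58+|P_i|)^2$ in each slot.
\end{proof}

\subsubsection{Gap to the Conjectured Upper Bound}
The benchmark of \cite{AAW} is $R^u_{sym}=\min\{R^u_{sym,\infty},\,R^u_{sym,0}+C_{FB}\}$, where
\begin{align*}
R^u_{sym,\infty}&=\frac12\log\Big(1+\frac{a^2}{1+b^2}\Big)+\frac12\log(1+a^2+b^2)+\frac{K-1}2+\log K,\\
R^u_{sym,0}&=\min\Big\{\log(1+a^2),\ \log\Big(1+b^2+\frac{a^2}{1+b^2}\Big)\Big\}
\end{align*}
come from \cite{Mohajer} and \cite{Etkin}, respectively. The gap proved in \cite[Theorem~5]{AAW} is
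\begin{multline*}
L=\frac{K-1}2+\max\Big\{\log3+16+3\log K,\\
\tfrac12\log\big(2304(K-1)^2K^2(K+\tfrac13)(K+\tfrac23)^2(K+2)^2(K+\tfrac{11}4)\big)\Big\}.
\end{multline*}

\begin{theorem}\label{thm:gap}
Let $\SNR,\INR\ge1$ and $C_{FB},c\ge0$. If $(a,b)\notin\mathcal O_c$, the symmetric rate $R^u_{sym}-L'-c$ is achievable, where
\[
L'=\frac K2+4\log K+11<L .
\]
In particular, $R^u_{sym}-L'$ is achievable for all gains with $\alpha\le2/3$ or $\alpha\ge2$.
\end{theorem}

\begin{proof}
We have $1+a^2/(1+b^2)\le2F^2$ and $1+a^2+b^2\le3A^2$, which bounds $R^u_{sym,\infty}$. To bound $R^u_{sym,0}$, use its first term if $a\le b$ and its second term otherwise. This gives
\begin{equation}\label{eq:upper}
R^u_{sym,\infty}\le\log(\sqrt6AF)+\frac{K-1}2+\log K,\qquad
R^u_{sym,0}\le\log\big(3\max\{B,F\}^2\big).
\end{equation}
Let $R$ be the rate in Theorem~\ref{thm:rate}. If $q=\eta\sqrt b/(8K)$, then $R=\log\frac{AF}{640K^3}-c$, so
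\[
R^u_{sym,\infty}-R\le\frac{K-1}2+4\log K+\log(640\sqrt6)+c<L'+c.
\]
Otherwise $q=M_0\rho$. Here $M_0\ge2^{C_{FB}/2}/8$ and $\rho F\ge\max\{B,F\}/(2K)$, so
\[
R^u_{sym,0}+C_{FB}-R\le\log(7680K^3)<3\log K+13\le L'.
\]
In both cases $R^u_{sym}-R\le L'+c$.

Finally, $(K-1)(K+2)\ge K^2$, so the second entry of the maximum in $L$ is at least $\log48+5\log K$. Bounding the maximum below by the average gives $L\ge\frac{K-1}2+4\log K+8+\log12>L'$. The last assertion follows from Lemma~\ref{lem:outage} with $c=0$.
\end{proof}

\subsubsection{Achievable Symmetric $\mathsf{GDoF}$}
Fix $\alpha\ne1$ and $\beta=C_{FB}/\log\SNR$. As $\SNR\to\infty$, the ratio $R^u_{sym}/\log\SNR$ tends to the right side of \eqref{eq:det} with $(n,m,p)=(1,\alpha,\beta)$. By Theorem~\ref{thm:gap}, this $\mathsf{GDoF}$ is achievable for $\alpha\le2/3$ and for $\alpha\ge2$. For the other values of $\alpha$ it is achievable along any sequence of gains that avoids $\mathcal O_c$ for a fixed $c$.

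\subsubsection{Comparison to Literature}
Theorem~\ref{thm:gap} with $c=0$ gives the conclusion of \cite[Theorem~5]{AAW} with a smaller gap. For example, when $K=2$ the gap falls from $21.085$ to $16$ bits. The hypothesis $\INR/\SNR\notin(\frac12,2)$ of \cite{AAW} is not needed separately.

Both theorems exclude an outage set at moderate interference; in \cite{AAW} this is a standing assumption, made just before Theorem~2 there. Some exclusion is necessary. For $K\ge3$, $C_{FB}=0$ and $b=2a$, the channel has fewer than $K/2$ degrees of freedom \cite{EtkinOrd}, so no constant gap is possible.

\begin{remark}
The outage set of \cite{AAW} is that of \cite[Theorem~1]{Ordentlich}. For the complex channel with $2/3\le\alpha<2$ and any $c>0$, that theorem gives the rate $\log(AF)-2\log K-16-2c$ without feedback. It excludes a set of ratios $b/a$ that occupies at most a fraction $2^{-c}$ of $(0,1)$ and of $(1,a)$. The constant $L$ corresponds to $c\to0$. Lemma~\ref{lem:outage} gives the same kind of guarantee for $\mathcal O_c$, with a nontrivial bound already at $c=0$.

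We do not claim that the two sets coincide. To obtain the statement for literally the set of \cite{Ordentlich}, one can quote that rate in the range $2/3<\alpha<2$, as \cite{AAW} does; by \eqref{eq:upper} it is within $L+2c$ of $R^u_{sym}$. Theorem~\ref{thm:gap} covers all other $\alpha$ without exception, and its proof makes no use of \cite{Ordentlich}.
\end{remark}

\section{Conclusions}

One scalar scheme, in which the transmitters learn and broadcast a residue of the sum of their symbols, proves the constant-gap theorem of \cite{AAW} in every interference regime. The result concerns achievability only. We have not addressed the conjecture of \cite{AAW} that $R^u_{sym}$ is an upper bound for all $K$ and $C_{FB}$.

\appendices

\section{Proof of Theorem \ref{thm:det}}\label{app:det}

Time division handles $m=n$, so let $d=|n-m|>0$. One of the two link matrices is the identity and the other is $D^d$. The levels in each residue class modulo $d$ therefore form a separate subchannel \cite{Goela}. If $\ell$ levels of a class lie in $\{1,\dots,m\}$, its parameters are $(\ell+1,\ell)$ when $m<n$ and $(\ell-1,\ell)$ when $m>n$. The numbers $\ell$ add up to $m$. The classes with $\ell=1$ correspond to the levels $x\in\{1,\dots,m\}$ with $m-d<x\le d$, so their number is $\kappa=\min\{m,(2d-m)^+\}$.

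{\bf Private symbols:} When $m<n$, the lowest level of each class causes no interference, and we send a fresh symbol on it in every slot. The receiver reads this symbol once it knows the interference in that class, which the schemes below provide. This contributes the rate $(n-m)^+$.

{\bf Classes with $\ell\ge2$:} No feedback is used. Let $e_1,\dots,e_\ell$ and $f_1,\dots,f_\ell$ be the unit vectors of the top $\ell$ levels in two slots, and let $D$ now denote the shift within the class. Every user sends a vector from a subspace $\mathcal U$, defined as follows.
\begin{itemize}
\item For even $\ell$, $\mathcal U$ is spanned by the $e_x$ and $f_x$ with odd $x$.
\item For odd $\ell$, $\mathcal U$ is spanned by $e_1,e_3,\dots,e_{\ell-2}$, by $f_2,f_4,\dots,f_{\ell-1}$, and by $f_1+e_{\ell-1}$.
\end{itemize}
In both cases $\dim\mathcal U=\ell$, and $\mathcal U+D\mathcal U$ contains all $2\ell$ unit vectors. Hence $(y,z)\mapsto y+Dz$ is injective on $\mathcal U\times\mathcal U$. The desired vector and the total interference both lie in $\mathcal U$, and they arrive in this form in one order or the other. The receiver recovers both. These classes contribute $(m-\kappa)/2$.

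{\bf Classes with $\ell=1$:} These are the two examples of Section~II. If $\kappa>0$, let $\lambda=\min\{p/\kappa,\frac12\}$ and divide time into long blocks. In each class, use a fraction $\lambda$ of every block as first slots of the example. Spread their feedback over the next block, and place their second slots in a further fraction $\lambda$ of the block after that. In all other slots leave the top level idle. This uses the feedback rate $\kappa\lambda\le p$ and contributes the rate $\kappa\lambda$.

The total is $(n-m)^++(m-\kappa)/2+\min\{p,\kappa/2\}$. This equals \eqref{eq:det}, because $\kappa$ is $m$ for $m\le n/2$, is $2n-3m$ for $n/2\le m\le2n/3$, is $0$ for $2n/3\le m\le2n$, and is $m-2n$ for $m\ge2n$. \hfill$\square$

\section{Lemmas for the Gaussian Channel}\label{app:lemmas}

For integers $u,v$, let $l$ be the one that multiplies the larger gain and $k$ the other, so that $au+bv=Al+Bk$.

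\subsection{Minimum distance}

\begin{lemma}\label{lem:distance}
Let $(a,b)\notin\mathcal O_c$, with parameters as in \eqref{eq:param} and \eqref{eq:theta}. Let $u,v,\tau$ be integers, not all zero, with $|u|,|v|<Kq$, $|\tau|<M$ and $u+v\equiv0\pmod M$. Then
\[
\Big|\frac{au+bv}{q}+\theta\tau\Big|\ge4F.
\]
\end{lemma}

\begin{proof}
{\bf Case 1 ($l=\tau=0$):} Here $k$ is a nonzero multiple of $M$, so $Kq>|k|\ge M\ge q/\rho$. Thus $\rho>1/K$, which forces $\rho=B/(4F)$. It follows that $B|k|/q\ge B/\rho=4F$.

{\bf Case 2 ($(l,\tau)\ne(0,0)$ and $M\ge2$):} Since $A/q\ge\theta M$ and $|\tau|\le M-1$, we have $|Al/q+\theta\tau|\ge\theta$. Also $M<2q/\rho$ and $b\ge64K^2q^2$, so
\[
\theta\ge\frac{A}{2KMq}\ge\frac{A\rho}{4Kq^2}\ge16KF\rho=\max\{4KB,16F\}\ge KB+4F.
\]
The remaining term $Bk/q$ is less than $KB$ in absolute value.

{\bf Case 3 ($l\ne0$ and $M=1$):} Now $\tau=0$ and $4Fq\le\frac14\eta F\sqrt b$, so it suffices to show that $|au+bv|\ge\frac14\eta F\sqrt b$. If $k=0$, the left side is at least $A=Fb$. Otherwise $|u|$ and $|v|$ are positive integers below $Kq\le\frac18\eta\sqrt b$, and the claim holds because \eqref{eq:outage} fails.
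\end{proof}

\subsection{Size of the outage set}

\begin{lemma}\label{lem:outage}
If $(a,b)\in\mathcal O_c$, then $a^{2/3}<b<a^2$. For fixed $a$ and $b_0=2^ja$ with $j\in\mathbb Z$, the set of $b\in[b_0,2b_0]$ with $(a,b)\in\mathcal O_c$ has measure at most $2^{-c}b_0/3$.
\end{lemma}

\begin{proof}
Let $u,v$ satisfy \eqref{eq:outage}, and write $\Delta=\frac14\eta F\sqrt b=\eta A/(4\sqrt b)$. Then $A\le Al<Bk+\Delta\le B\sqrt b/8+A/4$. Hence $A<B\sqrt b$, which is the first claim. It follows that $\Delta<B/4$, and so
\[
au<\tfrac54bv,\qquad bv<\tfrac54au.
\]
On $[b_0,2b_0]$ we therefore have $\Delta\le\Delta_*$ and $v\le v_*$, where
\[
(\Delta_*,v_*)=\Big(\frac{\eta a}{4\sqrt{b_0}},\ \frac{\eta\sqrt{2b_0}}8\Big)\ \text{ if }j<0,\qquad
(\Delta_*,v_*)=\Big(\frac{\eta\sqrt{2b_0}}4,\ \frac{5\eta a}{32\sqrt{b_0}}\Big)\ \text{ if }j\ge0.
\]
In both cases $\Delta_*v_*\le5\sqrt2\,\eta^2a/128$. For each $v$ there are at most $5b_0v/(2a)$ possible values of $u$, and each pair $(u,v)$ confines $b$ to an interval of length $2\Delta_*/v$. The total measure is at most
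\[
\frac{5b_0\Delta_*v_*}{a}\le\frac{25\sqrt2}{128}\,\eta^2b_0<\frac{2^{-c}b_0}3 .\qedhere
\]
\end{proof}

\end{document}
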